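\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{theo}{Theorem}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\def\aut#1{\operatorname{Aut}(#1)}
\def\acl{\operatorname{acl}}
\def\dcl{\operatorname{dcl}}
\def\cl{\operatorname{cl}}
\def\tp{\operatorname{tp}}
\def\supp{\operatorname{supp}}
\def\rk{\operatorname{rk}}
\def\id{\operatorname{id}}
\def\Theo{\operatorname{Th}}
\def\inv{^{-1}}
\def\ind{\downarrow}
\def\f{\varphi}
\def\s{\sigma}
\def\vk{\varkappa}
\def\II{\vk_{\mathrm{II}}}
\def\Z{\mathbf Z}
\def\Q{\mathbf Q}
\def\C{\mathbf C}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Automorphism groups of saturated models]
{How much set theory is there in the automorphism group of a saturated model?}
\author{Claude}
\date{Autonomous unpublished manuscript}

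\begin{abstract}
Let $M$ be a saturated model of a superstable theory $T$, of cardinality
$\vk>2^{|T|}$. We prove a main gap theorem for the pure group $\aut M$.
It interprets, with parameters, full second-order logic on $\vk$, unless $T$
is totally trivial, is shallow, and has the property that the definable closure of
two independent $\aleph_\varepsilon$-saturated models is again such a model.
In the exceptional case we bound the size of every rigid structure
interpretable in $\aut M$. For uncountable algebraically closed fields
we remove the parameters. In particular, there is a first-order sentence
which holds in $\aut\C$ if and only if the continuum hypothesis is true.
\end{abstract}

\maketitle

\section*{Introduction}

Two theorems of Shelah from the 1970s mark the extremes of our subject.
In any non-trivial variety, the endomorphism semi-group of a free algebra of large rank
$\vk$ interprets the full second-order theory $\Theo_2(\vk)$ of the set $\vk$
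\cite{Sh76}. The symmetric group of a large cardinal is far weaker \cite{Sh73}.
Shelah asked when the automorphism groups of free algebras are strong in the
former sense \cite[Problem 3.14]{Sh00}. Tolstykh proved that they are for vector
spaces \cite{ToAPAL}, free groups \cite{ToJLM}, free nilpotent groups
\cite{ToNil} and free abelian groups \cite{ToAb}.

Large sets and large vector spaces are free algebras, but they are also
saturated models. Like a free algebra, a saturated model is determined by a
theory and a cardinal, so Shelah's question can be put to first-order theories.
Its natural range is the class of superstable theories, since these have
saturated models in all large cardinalities. The class includes
algebraically closed fields, differentially closed fields of characteristic
zero, compact complex manifolds and all uncountably categorical theories.

Much is known about the automorphism groups of saturated models as abstract or
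topological groups: see \cite{LaSh} for the small index property, and
\cite{La97,EvLa} for the normal subgroups and automorphisms of $\aut\C$.
Less is known about their elementary theories. The closest results
we know of, besides those above, have more than the group at their disposal.
Magidor, Rosenthal, Rubin and Srour \cite{MRRS} interpreted second-order logic in
the lattice of algebraically closed subfields of a large algebraically closed field $K$.
Tolstykh \cite[\S12]{ToAPAL} applied this in a setting where both
$\aut K$ and $K$ itself are available. Baldwin and Shelah \cite{BaSh} classified
theories by the strength their models acquire when one may quantify over
arbitrary subsets or permutations.

In the present paper we find the dividing line for the pure group. Write
$a\ind_Eb$ for forking independence and {\it a-model} for
`$\aleph_\varepsilon$-saturated model'. Call a superstable theory
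{\it decomposable} if
\begin{itemize}
\item[(D1)] $a\ind_Eb$ and $a\ind_Ec$ always imply $a\ind_Ebc$;
\item[(D2)] whenever a-models $B,B'$ are independent over a common
a-submodel, the definable closure $\dcl(B\cup B')$ is an a-model.
\end{itemize}
Condition (D1) is the total triviality of \cite{Go}, and (D2) is a strong
negation of Shelah's dimensional order property. The definition of a
{\it shallow} theory is recalled in Section 3. Let $\II$ be the two-sorted
structure consisting of a set of cardinality $\vk$ and of all binary relations
on it, with membership.

\begin{theo}
Let $T$ be a complete superstable theory with infinite models, and let
$\lambda\le2^{|T|}$ be the least cardinal $\ge|T|$ in which $T$ is stable.
Let $M$ be the saturated model of $T$ of cardinality $\vk=\aleph_\alpha>\lambda$.

{\em (i)} Unless $T$ is decomposable and shallow, the group $\aut M$ interprets
$\II$ with parameters.

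{\em (ii)} If $T$ is decomposable and shallow, then every rigid structure
interpretable in $\aut M$ with parameters has at most
$\beth_\delta(|\alpha|+2^\lambda)$ elements, where $\delta=(2^\lambda)^+$.
\end{theo}

Every superstable theory that interprets an infinite group violates (D1) and
so falls under (i). Pure sets, and sets with finitely many nested equivalence
relations, fall under (ii). The line differs from that of Shelah's main gap
\cite{Sh90}: the free double cover of the square of a pure set is totally categorical and
totally trivial, but it violates (D2). As in the main gap, the force of the
bound in (ii) depends on cardinal arithmetic. Under GCH the Theorem says that
$\aut M$ interprets $\II$ for all large $\vk$ {\it exactly} when $T$ is not both
decomposable and shallow.

For an uncountable algebraically closed field $K$ we also eliminate the parameters,
working in ZFC. It follows that, in a fixed characteristic, the groups
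$\aut{K_1}$ and $\aut{K_2}$ are elementarily equivalent if and only if
$\Theo_2(|K_1|)=\Theo_2(|K_2|)$. We do not eliminate the parameters for an
arbitrary $T$, and we do not treat unsuperstable theories.

The reconstructions in \cite{ToAPAL,ToJLM,ToNil,ToAb} start from involutions, of which
$\aut M$ may have none. In Section 1 we instead write stabilizers as
products of five centralizers. Section 2 deals with non-trivial regular types,
Section 3 completes the proof of (i), and Section 4 proves (ii).
Fields are considered in Section 5.

\section{Definability of stabilizers}

Throughout, $T,\lambda,\vk,M$ are as in the Theorem and $G=\aut M$. We work with
imaginaries, inside a monster model. A set is {\it small} if it has at most
$\lambda$ elements, and {\it closed} if it is algebraically closed. The
pointwise and setwise stabilizers of $E$ are $G_E$ and $G_{\{E\}}$.
`Definable' means definable with parameters in the pure group $G$.
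Sets are {\it uniformly} definable if they are among the instances of one
formula.

An element is {\it regular} over $A$ if its type over $A$ is. A set $E$
{\it dominates} $Z$ over $A$ if $P\ind_AE$ always implies $P\ind_AZ$. This
persists over any $A'\supseteq A$ with $E\ind_AA'$. We use the following
standard facts; see \cite[Chapters IV, V and XII, \S2]{Sh90} and \cite{Mak}.

\begin{itemize}
\item[(F1)] Directed unions of a-models are a-models. If $A$ is an a-model, the
a-prime model $A[E]$ over $A\cup E$ is dominated by $E$ over $A$. It is
small if $A$ and $E$ are.

\item[(F2)] Forking defines a pregeometry on a regular type. A regular element
cannot fork with each of two independent sets. If $A\subsetneq B$ are a-models,
an element of $B\setminus A$ of least $U$-rank over $A$ is regular over $A$.

\item[(F3)] If $A$ is an a-model and $e$ is finite, then $A[e]$ is a-prime over
$A\cup A[z_1]\cup\dots\cup A[z_n]$ for some $z_i$ that are regular and independent over $A$.

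\item[(F4)] Let $(N_s)$ be an increasing family of models indexed by a downward
closed family of finite sets, and put $\partial N_s=\bigcup_{t\subsetneq s}N_t$.
Suppose the $N_s$ are chosen one at a time, each independent from the earlier ones
over $\partial N_s$. Then they form an {\it independent system}: the unions over two
downward closed subfamilies are independent over the union over their intersection.
A compatible family of isomorphisms $N_s\to N'_s$ between two independent
systems has an elementary union.
\end{itemize}

A model $N$ of cardinality $\mu\ge\lambda$ is {\it full} over $E\subseteq N$ if
it remains saturated after all elements of $E$ are named. We allow $|E|=\mu$.
By the uniqueness of saturated models, an elementary bijection $E\to E'$ extends
to an isomorphism between any models of equal cardinality that are full over $E$ and $E'$.

\begin{Lem}\label{full}
Let $E\subseteq N$ and $|N|=\mu\ge\lambda$. Suppose that for every finite $b$ in
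$N$ and every strong type $q$ over $b$, the model $N$ contains a Morley sequence of length
$\mu$ in the non-forking extension of $q$ to $\acl(Eb)$. Then $N$ is full over $E$.
\end{Lem}

\begin{proof}
Let $E'\subseteq N$ and $|E'|<\mu$. A strong type over $EE'$ is the non-forking
extension of some $q$ as above, with $b\subseteq EE'$. By superstability, all
but fewer than $\mu$ members of the Morley sequence are independent from $E'$
over $Eb$. Any of them realizes the given type.
\end{proof}

As $T$ is $\mu$-stable, a chain of length $\omega$ now produces a full model of
cardinality $\mu$ over any set of size $\le\mu$. By uniqueness, a model full over $E$
is full over $\acl(E)$.

Call $E\subseteq M$ {\it thin} if $M$ is full over $E$. Sets of size $<\vk$ and
subsets of thin sets are thin. Elementary bijections between thin sets extend to
elements of $G$. If $E$ is thin, then any $E'\supseteq E$ of size $\le\vk$
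in the monster model has a thin copy over $E$ in $M$: identify a full model over $E'$
with $M$. We shall use this to place our configurations in $M$ as thin sets.

A {\it $\mu$-system} on a set $X$ is an independent system indexed by all finite
subsets of $X$ in which each $N_s$, $s\ne\varnothing$, has cardinality $\mu$ and is full over
$\partial N_s$. Its {\it base} is $N_\varnothing$. For $Y\subseteq X$ put
$N(Y)=\bigcup_{s\subseteq Y}N_s$. Using (F4) and fullness, by induction on $|s|$,
every permutation $\pi$ of $X$ can be {\it lifted} to an automorphism of $N(X)$
that fixes the base pointwise and takes each $N_s$ onto $N_{\pi s}$. If all cycles of
$\pi$ are infinite, a lift fixes nothing outside the base, since
$N_s\cap N_{\pi^ns}=N_\varnothing$ for large $n$.

\begin{Lem}\label{coarse}
Given a $\mu$-system on $X$, let $Y$ and $D_i$ $(i\in I)$ be disjoint subsets of
$X$ with $|D_i|=\mu'\ge|Y|+\mu$. Then the models
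$N'_t=N(Y\cup\bigcup_{i\in t}D_i)$ form a $\mu'$-system on $I$.
\end{Lem}

\begin{proof}
Independence is inherited. For fullness, let $t\ne\varnothing$ and let $q$ be a
strong type over $b\in N_s$, where $s\subseteq Y\cup\bigcup_{i\in t}D_i$. Choose
$\mu'$ pairwise disjoint sets $s_\xi$, disjoint from $s$, each consisting of one point from
every $D_i$, $i\in t$. In $N_{s\cup s_\xi}$ realize $q$ independently from
$\partial N_{s\cup s_\xi}$. This realization is independent over $b$ from the union of all $N_r$
with $r\not\supseteq s\cup s_\xi$. That union contains $\partial N'_t$ and all the other
realizations. So Lemma \ref{full} applies.
\end{proof}

In particular, if $B$ is a thin model, $|B|+\lambda\le\mu\le\vk$ and $|X|=\vk$,
then $M=N(X)$ for some $\mu$-system with base $B$.

\begin{Lem}\label{equiv}
Let $(N_s)$ and $(N'_s)$ be $\mu$-systems on $\Z$, and let $\s,\s'$ be automorphisms
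of their unions with $\s N_s=N_{s+1}$ and $\s'N'_s=N'_{s+1}$. Let
$f:N_{\{0\}}\to N'_{\{0\}}$ be an isomorphism which takes base onto base and
satisfies $f\s=\s'f$ there. Then $f$ extends to an isomorphism of the unions
satisfying $f\s=\s'f$.
\end{Lem}

\begin{proof}
Define $f_s:N_s\to N'_s$ by induction on $|s|$. The group $\Z$ acts freely on its
non-empty finite subsets. Choose one $s$ in each orbit, and put $f_{\{0\}}=f$. For the other
chosen $s$, extend the elementary map already defined on $\partial N_s$
by fullness. Then put $f_{s+k}=\s'^kf_s\s^{-k}$.
\end{proof}

\begin{Lem}\label{shift}
For every thin model $B$ there is $\s\in G$ whose fixed set is $B$ and such that
every automorphism of $B$ extends to an element of $G$ commuting with $\s$.
\end{Lem}

\begin{proof}
Write $M$ as the union of a $\vk$-system on $\vk\times\Z$ with base $B$, and let $\s$
lift the shift. Apply Lemma \ref{coarse} to the sets $\vk\times\{n\}$. Extend a
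given automorphism to $N(\vk\times\{0\})$ by fullness, and use Lemma \ref{equiv}.
\end{proof}

\begin{Prop}\label{setwise}
For every small model $B\subseteq M$ the group $G_{\{B\}}$ is definable.
\end{Prop}

\begin{proof}
Write $M=N(X)$ for a $\lambda$-system on $X=\vk\times\Z^2$ with base $B$. Call the
sets $\{\xi\}\times\Z^2$ {\it planes}. Let $\s_1,\s_2$ denote both the two
coordinate shifts and some lifts of them; the lifts need not commute. Their
centralizers $C_1,C_2$ preserve $B$. We claim that
\begin{equation}\label{five}
G_{\{B\}}=C_1C_2C_1C_2C_1.
\end{equation}

An {\it $i$-map} is an isomorphism $N(Y)\to N(Y')$ commuting with $\s_i$, where
$Y,Y'$ are $\s_i$-invariant. Suppose that $Z,Z'$ arise from $Y,Y'$ by adding
$\mu\ge|Y|+|Y'|+\lambda$ new $\s_i$-orbits to each, and let $D,D'$ consist of one point from each
new orbit. By Lemmas \ref{coarse} and \ref{equiv}:
\begin{itemize}
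\item[(a)] every $i$-map $N(Y)\to N(Y')$ extends to an $i$-map $N(Z)\to N(Z')$;
\item[(b)] so does every isomorphism $N(Y\cup D)\to N(Y'\cup D')$ that extends
an $i$-map $N(Y)\to N(Y')$.
\end{itemize}

Let $h\in G_{\{B\}}$. In $\vk$ stages we build increasing sets $Y_0,\dots,Y_4$,
$Y_5=Y_0$ and isomorphisms $c_k:N(Y_{k-1})\to N(Y_k)$ such that
$c_5c_4c_3c_2c_1=h$ on $N(Y_0)$. The maps $c_1,c_3,c_5$ are $1$-maps. One of
$c_2,c_4$ is a $2$-map, and the other extends to a $2$-map. At stage $\xi$ all
sets involved have size at most $\mu=|\xi|+\lambda$. We start with empty sets, with
$c_1=h|_B$, and with the other $c_k$ equal to $\id_B$.

Suppose that $c_4$ is a $2$-map, so that $Y_3,Y_4$ are unions of planes. By (a), extend
$c_2$ to a $2$-map $N(Y_1^+)\to N(Y_2^+)$. Here $Y_1^+,Y_2^+$ are unions of planes,
each with $\mu$ new ones. Choose $Y_0^+=Y_5^+\supseteq Y_0$ of the same kind with
$hN(Y_0^+)=N(Y_0^+)$. For $k=3,4$, obtain $Y_k^+$ from $Y_k$ by adding one
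$\s_1$-orbit from each of $\mu$ new planes. By (a), extend $c_1,c_3,c_5$ to
$1$-maps between the new models, and put
$$
c_4^+=c_5\inv hc_1\inv c_2\inv c_3\inv:N(Y_3^+)\to N(Y_4^+).
$$
This map extends $c_4$. A $\s_1$-orbit meets each $\s_2$-orbit of its plane once, so
by (b) the map $c_4^+$ extends to a $2$-map.

Now $c_2$ is a $2$-map. At the next stage we do the symmetric construction, with $Y_1,Y_2,c_2$
and $Y_3,Y_4,c_4$ exchanged. At limit stages we take unions, and then both $c_2$ and $c_4$ are
$2$-maps. In two consecutive stages any given point can be put into all the $Y_k$.
So we can make every $c_k$ an automorphism of $M$, which proves \eqref{five}.
\end{proof}

The first half of the next proof is a back-and-forth argument of the kind used by
Lascar \cite{La92,La97}.

\begin{Th}\label{pointwise}
For every small closed set $E\subseteq M$ the group $G_E$ is definable.
\end{Th}

\begin{proof}
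First let $E=B$ be a model. For $\tau\in G_B$ put $\tau_\xi=\tau$ if the ordinal $\xi$ is
even and $\tau_\xi=\tau\inv$ if it is odd. A {\it ladder} for $\tau$ is a continuous
chain of models $(B_\xi)_{\xi<\vk}$, with $B_0=B$ and union $M$, such that
\begin{itemize}
\item $B_{\xi+1}$ has size $|\xi|+\lambda$ and is full over $B_\xi\cup\tau_\xi B_\xi$;
\item $\tau_\xi B_\xi\ind_{B_{\xi-1}}B_\xi$ whenever $\xi$ is a successor.
\end{itemize}
Note that $B_{\xi-1}\subseteq\tau_\xi B_\xi$ for successor $\xi$, and that $\tau B_\xi=B_\xi$ for all other $\xi$.

If $\tau,\tau'$ have ladders $(B_\xi),(B'_\xi)$, they are conjugate in $G_B$. To see this,
build increasing isomorphisms $f_\xi:B_\xi\to B'_\xi$, with $f_0=\id$, such that
$f_{\xi+1}\tau_\xi=\tau'_\xi f_\xi$ on $B_\xi$. For successor $\xi$ the maps
$f_\xi$ and $\tau'_\xi f_\xi\tau_\xi\inv$ agree on $B_{\xi-1}$, so their union is
elementary by stationarity. For other $\xi$ they coincide. In either case
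fullness gives $f_{\xi+1}$.

Given $h\in G_B$, construct $\tau$ together with a ladder of $h$-invariant models.
At each stage extend $\tau_\xi$ to $B_\xi$ with the required independence. Then obtain
$B_{\xi+1}$, containing the $\xi$th element of $M$, from a chain of length
$\omega$ and Lemma \ref{full}. The same chain $(B_\xi)$ is a ladder for $h\tau$: for even $\xi$
apply $h$ to the two conditions, and for odd $\xi$ note that
$(h\tau)\inv B_\xi=\tau\inv B_\xi$. Since $h=(h\tau)\tau\inv$, for any fixed
$\tau_0$ with a ladder we have
$$
G_B=\{u\tau_0u\inv v\tau_0\inv v\inv:u,v\in G_{\{B\}}\}.
$$

In general, take enumerated small models $B,B'\supseteq E$ independent over $E$.
Let $g\in G_E$. By stationarity over $E$ there is $u\in G_B$ with
$uB'\ind_EB\cup gB$. Then $u\inv gB$ and $B$ have the same type over $B'$, whence
$u\inv g\in G_{B'}G_B$. Thus $G_E=G_BG_{B'}G_B$.
\end{proof}

Let $A$ be a small closed set. A {\it closed tuple} is an enumeration $x$ of a small
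closed set containing $A$. The realizations of $\tp(x/A)$ in $M$ form the
interpretable $G_A$-set $G_A/G_x$. Whenever we quantify over the realizations of the type of
a finite tuple $b$, we replace $b$ by an enumeration of $\acl(Ab)$. This does
not affect forking.

\begin{Prop}\label{tools}
On these sorts, every complete type over $A$ of a finite sequence of closed tuples is
definable. The condition $x\subseteq\acl(E)$ is definable uniformly in thin sets $E\supseteq A$.
\end{Prop}

\begin{proof}
A complete type is a $G_A$-orbit. Choose thin models $B,B'\supseteq E$ independent over $E$.
Then $\acl(E)=B\cap B'$ is, by Lemma \ref{shift}, the common fixed set of two elements of $G_A$.
\end{proof}

In particular, independence of two realizations of a type over $A$ is definable. For a
thin family $a=(a_i)$ of realizations of one type, let $V_a$ be the set of realizations
of that type which lie in $\acl(A\cup\bigcup a_i)$. These sets are uniformly definable.

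To interpret $\II$ it suffices to interpret a set $I$ of size $\vk$ on which all
equivalence relations are uniformly definable. Indeed, all subsets of $I$ are then uniformly definable.
Identify $I$ with $\vk\times\vk$, and name the diagonal and the kernels of the two
projections. The subsets of $I$ become the binary relations on the diagonal. So it also
suffices to define uniformly all maps from $I$ to a set of size $\vk$.

\section{Non-trivial regular types}

Suppose that a regular type $p$ over a small closed set $A$ has a {\it triangle}: three
realizations which are pairwise independent but not independent. We fix the type over
$A$ of one such triple and reserve the word for its realizations. Our aim is to
define a Morley sequence of length $\vk$ exactly, and not just its closure.
The combinatorial tools, well-founded trees and ladders on stationary sets,
come from Shelah's constructions of rigid systems \cite{Sh74,Sh76}.

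Let $S$ assign a finite subset of a set $I$ to each element of $I$. Say that $S$
{\it respects} a map $\psi:I\to I$ if always $S(\psi i)\subseteq\psi S(i)$, with equality
when $\psi$ is injective on $S(i)$. A family $\Phi$ of self-maps of a set $\Lambda$ is
{\it rigid} if the following holds for every set $Y$: any $S$ on $Y\times\Lambda$ that respects
all $\id\times\f$, $\f\in\Phi$, has the form $S(y,t)=S_0(y)\times\{t\}$.

\begin{Lem}\label{rigid}
Every infinite set has a rigid family of at most four maps.
\end{Lem}

\begin{proof}
Fix $y$ and let $s(t)$ be the projection of $S(y,t)$ to $\Lambda$. Then $s$ respects
every $\f\in\Phi$. If $\Phi$ contains a retraction onto $\Lambda'$, then
$s(t)\subseteq\Lambda'$ for $t\in\Lambda'$. If $\Phi$ contains a constant map, rigidity
follows once $s(t)\subseteq\{t\}$ for all $y$ and $t$. Hence a constant map and the successor
form a rigid family on $\Z$.

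Families can be shortened as follows. Let $\{\f_j:j\in J\}$ be rigid on $\Lambda$, and
let $\Psi$ be rigid on $J$. Then the maps $\id\times\psi$, $\psi\in\Psi$, together with
$(t,j)\mapsto(\f_jt,j)$, are rigid on $\Lambda\times J$. Indeed, the former give
$S(y,t,j)=S_1(y,t)\times\{j\}$, and the latter says that $S_1$ respects every $\id\times\f_j$.

Let $\mu$ be regular and uncountable, and let $\Lambda=\mu^{<\omega}$. Identify ordinals with sequences
of length one. Let $\Delta$ be the set of non-empty strictly decreasing sequences and $W$ the
set of ordinals of cofinality $\omega$. For $\gamma\in W$ fix an increasing sequence $\eta_\gamma$
cofinal in $\gamma$. Take the following maps, extended arbitrarily where unspecified:
\begin{itemize}
\item a constant map and retractions onto $\Delta$ and $W$;
\item the map $\pi$ deleting the last entry;
\item the maps $e_n(\gamma)=\eta_\gamma|n$ for $n<\omega$;
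\item a map $l:W\to\Lambda$ all of whose fibres are stationary (Solovay's theorem).
\end{itemize}

If $t\in\Delta$ ends in $\xi$, then every $t'\in s(t)$ lies in $\Delta$ and ends in an
ordinal $\ge\xi$. We argue by induction on $\xi$. For $\beta<\xi$ we have $t=\pi(t^\frown\beta)$, so $t'=\pi(t'')$
with $t''\in s(t^\frown\beta)$. As $t''$ is decreasing and ends in an ordinal $\ge\beta$,
the last entry of $t'$ exceeds $\beta$.

The ordinals $\zeta$ such that $s(t)\subseteq\zeta^{<\omega}$ for all
$t\in\zeta^{<\omega}$ form a club. Let $\zeta\in W$ be one of them. For large $n$ the map $e_n$ is
injective on the finite set $s(\zeta)\subseteq W$. So for $\gamma\in s(\zeta)$ we get
$\eta_\gamma|n\in s(\eta_\zeta|n)\subseteq\zeta^{<\omega}$, whence $\gamma\le\zeta$.
By the previous paragraph, $s(\zeta)\subseteq\{\zeta\}$. Every $t$ is $l(\zeta)$ for such a $\zeta$,
so $s(t)\subseteq\{t\}$. This countable rigid family can be shortened to three maps.

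Finally, a set of singular cardinality $\mu$ is a disjoint union of $\operatorname{cf}\mu$
sets $\Lambda_j$ of regular cardinality, with finite rigid families $\Phi_j$. Take
a constant map, retractions $r_j$ onto $\Lambda_j$, and all $\f r_j$ with $\f\in\Phi_j$.
Then $S$ restricts to each $Y\times\Lambda_j$, and the rigidity of $\Phi_j$ applies there. So this
family is rigid. It can be shortened to four maps.
\end{proof}

Fix a thin Morley sequence $a=(a_i)_{i\in I}$ in $p$, where $|I|=\vk$. Let $\cl$ be the closure
in the pregeometry of $p$, and write $a_s=\{a_i:i\in s\}$. For $x\in V_a$ let $\supp x$ be
the least $s$ with $x\in\cl(a_s)$. It is finite and non-empty.

A {\it frame} for a map $\f:I\to I$ consists of families $b,c,d$ such that all the $a_i$ and $b_i$ together are
independent, and $(a_{\f i},b_i,c_i)$ and $(a_i,b_i,d_i)$ are triangles. For $x,y\in V_a$ write
$x\to y$ if there are $u\in V_b$, $v\in V_c$, $w\in V_d$ such that $(y,u,v)$ and
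$(x,u,w)$ are triangles. For thin frames these relations are uniformly definable. Clearly $a_i\to a_{\f i}$.

\begin{Lem}\label{frame}
If $x\to y$, then $\supp y\subseteq\f(\supp x)$, with equality when $\f$ is injective on $\supp x$.
\end{Lem}

\begin{proof}
We have $\cl(a_Ib_s)=\cl(a_Ic_s)$ for all $s$, so the $a_i$ and $c_i$ together are independent.
Also $\cl(a_Iu)=\cl(a_Iv)$. Hence the support $s$ of $u$ with respect to $b$ equals that of $v$
with respect to $c$. Then $y\in\cl(u,v)\subseteq\cl(a_{\f s}b_s)$, and so $\supp y\subseteq\f s$.

Suppose that $\f$ is injective on $s$, but $\f j\notin\supp y$ for some $j\in s$.
Put $s'=s\setminus\{j\}$. The set $\cl(a_{\f s'}b_s)$ contains $c_{s'}$, $y$ and $u$, hence $v$. By exchange
it contains $c_j$, and therefore $a_{\f j}$. This is impossible.

The same argument for the identity map gives $\supp x=s$.
\end{proof}

A {\it point} is a class of the equivalence relation $x\not\ind_Ay$ on a regular type.

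\begin{Prop}\label{nontrivial}
There is a thin Morley sequence in $p$ of length $\vk$ whose set of points is definable,
and all self-maps of this set are uniformly definable. Hence $G$ interprets $\II$.
\end{Prop}

\begin{proof}
Let $I=\vk\times\vk$, with rows $\{y\}\times\vk$ and columns $\vk\times\{t\}$. Let $\Phi$ be
a finite rigid family on $\vk$. On one row build a frame for each $\f\in\Phi$, and take $\vk$ copies of this
configuration, independent over $A$. This yields frames for the maps $\id\times\f$ on $I$
such that every permutation of the rows is elementary. Place them so that, together with $a$, they form a thin set.

Let $H$ be the definable group of those $g\in G_A$ that preserve $V_a$ and the sets $V_b,V_c,V_d$
of these frames. It induces every permutation of the rows. For $g\in H$, Lemma \ref{frame} shows that
$S(i)=\supp ga_i$ respects all $\id\times\f$. So $ga_{yt}$ is supported in the column $t$.
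Transposing the construction, we get a definable group $H'$ which induces every permutation of the
columns, and such that $g'a_{yt}$ is supported in the row $y$ for all $g'\in H'$.

Let $V$ be the set $V_e$ for the diagonal family $e=(a_{tt})$. We claim that the points of the
elements $a_{y0}$ are exactly the points of the elements
\begin{equation}\label{basis}
ga_{00},\qquad\text{where $g\in H$ and $gV=g'V$ for some $g'\in H'$.}
\end{equation}
To obtain $a_{y0}$, take a permutation $\pi$ with $\pi0=y$, and let $g$ and $g'$ induce $\pi\times\id$ and
$\id\times\pi\inv$.

Conversely, given $g,g'$ as in \eqref{basis}, put $u_t=ga_{tt}$ and $v_y=g'a_{yy}$. These two
families have the same closure. Choose a minimal $s$ with $u_0\in\cl(v_s)$, and let $y\in s$.
By exchange, $v_y\in\cl(u_0,v_{s\setminus\{y\}})$. So $\supp v_y$ lies in the union of the column $0$
and the rows other than $y$. Thus $\supp v_y=\{(y,0)\}$. Now $v_y$ lies in the closure of the $u_t$,
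and the pair $v_y,u_0$ is independent from the columns $t\ne0$. Hence $v_y\in\cl(u_0)$,
and $u_0$ determines the same point as $a_{y0}$.

For any $\psi:\vk\to\vk$, by Lemma \ref{frame}, the relation $\to$ of a frame for $\psi\times\id$
induces the graph of $\psi$ on these points.
\end{proof}

\section{Theories whose regular types are trivial}

In this section no regular type over a small closed set has a triangle. A minimal dependent set with
more than two elements would become a triangle over all but three of them. So a realization
of a regular type which depends on a set of realizations depends on one of them.

\begin{Lem}\label{index}
Let $a=(a_i)_{i<\vk}$ be a thin Morley sequence in a regular type $p$ over $A$. Every $x\in V_a$ lies
in $\acl(Aa_i)$ for a unique $i$. Thus the points of $V_a$ form an interpretable copy of $\vk$.
\end{Lem}

\begin{proof}
The element $x$ forks with some $a_i$. By regularity, $\tp(x/\acl(Aa_i))$ is orthogonal to $p$. So $x$ is
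independent from the whole sequence over $Aa_i$.
\end{proof}

\begin{Prop}\label{D1}
If {\em (D1)} fails, then $G$ interprets $\II$.
\end{Prop}

\begin{proof}
Take finite $a,b,c$ with $a\ind_Ab$, $a\ind_Ac$ and $a\not\ind_Abc$. Choose $A,a,b,c$ so that the triple
of $U$-ranks over $A$ is lexicographically least. Extending $A$ independently, we may assume that it is an a-model.
We claim that $a,b,c$ are regular over $A$ (compare \cite{Go}).

Suppose $b$ is not. By (F2) there is $e\in A[b]\setminus A$ of smaller rank. By domination, $a\ind_Abe$ and
$b\not\ind_Ae$. If $a\not\ind_Aec$, then $a,e,c$ is a smaller counterexample over $A$. Otherwise $a,b,c$ is
a smaller one over $Ae$. The case of $c$ is symmetric.

Suppose $a$ is not regular, and take
$e\in A[a]\setminus A$ of smaller rank. Then $ae\ind_Ab$ and $ae\ind_Ac$. If $e\not\ind_Abc$, replace $a$ by $e$.
Otherwise replace $A$ by $Ae$. Either way we get a smaller counterexample, and the claim follows.

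Now shrink $A$ to a small closed set over which $\tp(abc/A)$ does not fork.
Fix mutually independent Morley sequences $(a_i)$ and $(b_i)$ of length $\vk$ in the types of $a$ and $b$, with thin union.
Given $\f:\vk\to\vk$, choose $c_i$ so that $a_{\f i}b_ic_i$ has the type of $abc$ and $c_i$ is independent
from everything else over $Aa_{\f i}b_i$. Place this configuration thinly. The pairs $b_ic_i$ are independent over $Aa_\vk$, where
$a_\vk=\{a_i:i<\vk\}$, and
$$
b_i\ind_Aa_\vk,\qquad c_i\ind_Aa_\vk,\qquad b_ic_i\ind_{Aa_{\f i}}a_\vk.
$$
So $(c_i)$ is a Morley sequence over $A$, and $a_k\not\ind_Ab_ic_j$ holds only if $i=j$ and $k=\f i$.
By Lemma \ref{index}, the triples in $V_a\times V_b\times V_c$ that have the type of $abc$
define the graph of $\f$, uniformly in $\f$.
\end{proof}

From now on assume (D1). By finite character, a set that forks with a union of sets forks with one of them.
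In particular, a union of sets dominated by $z$ is dominated by $z$. A {\it cone} over a closed set $B$ is a closed
set $Z\supseteq B$ which is dominated over $B$ by some $z\in Z$ regular over $B$.

\begin{Lem}\label{cone}
Let closed sets $Z_i\supseteq B$ be independent over $B$. A cone over $B$ contained in
$\acl(\bigcup Z_i)$ is contained in exactly one $Z_i$.
\end{Lem}

\begin{proof}
Let $z$ dominate the cone $Z$. It forks with some $Z_i$, so by (F2) it is independent from the union $Z'$ of the others.
Then $Z\ind_BZ'$, and $ZZ_i\ind_BZ'$ by (D1). As $Z\subseteq\acl(Z_iZ')$, we get $Z\subseteq Z_i$.
\end{proof}

\begin{Prop}\label{D2}
If {\em (D1)} holds and {\em (D2)} fails, then $G$ interprets $\II$.
\end{Prop}

\begin{proof}
Let $B\ind_AB'$ violate (D2). This triple is a directed union of independent triples of small
a-models, so by (F1) we may assume it is small. By (F2), join $A$ to $B$ by a continuous chain $(B^\xi)$ in which
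each $B^{\xi+1}$ is a-prime over $B^\xi$ and a regular element. Do the same for $B'$.
Put $D_{\xi,\eta}=\dcl(B^\xi\cup B'^\eta)$, and take a minimal pair for which this is not an a-model.
Both indices are successors. Replace $A,B,B'$ by $D_{\xi-1,\eta-1}$, $D_{\xi,\eta-1}$, $D_{\xi-1,\eta}$.
Now $B$ and $B'$ are cones over $A$, dominated by regular elements $a$ and $b$.

Let $N$ be a-prime over $B\cup B'$. Take copies $(B_i,a_i)$ of $(B,a)$ and $(B'_j,b_j)$ of $(B',b)$, for $i,j<\vk$,
all independent over $A$. Complete them by copies $N_{ij}$ of $N$ to an independent system with thin union.
For any $G_A$-conjugate $\tilde N$ of the enumerated model $N$, write $\tilde B,\tilde B',\tilde a,\tilde b$
for its distinguished parts. Say that $\tilde N$ is {\it at $(i,j)$} if $\tilde a$ forks with $a_i$ and $\tilde b$ forks
with $b_j$ over $A$. By Proposition \ref{tools} and Lemma \ref{index}, this is a definable relation.
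We shall define an arbitrary $R\subseteq\vk\times\vk$.

{\it Case 1: $N=\acl(BB')$.} As $N\ne\dcl(BB')$, there is a non-trivial automorphism of $N$ over $BB'$.
By (F4), some $g\in G$ fixes all $B_i$ and $B'_j$ pointwise and acts non-trivially on $N_{ij}$ exactly
when $(i,j)\in R$. Let $E=\acl(\bigcup B_i\cup\bigcup B'_j)$. If $\tilde N\subseteq E$ is at $(i,j)$, then
$\tilde B\subseteq B_i$ and $\tilde B'\subseteq B'_j$ by Lemma \ref{cone}, so $\tilde N\subseteq N_{ij}$.
Thus $(i,j)\in R$ if and only if $g$ moves some tuple $\tilde N\subseteq E$ at $(i,j)$.

{\it Case 2: $N\ne\acl(BB')$.} Let $E_R=\acl(A\cup\bigcup_{(k,l)\in R}N_{kl})$. We claim that $(i,j)\in R$ if and only if
$E_R$ contains some $\tilde N$ at $(i,j)$. One direction is clear. For the other, such an $\tilde N$ forks with $E_R$
over $\tilde B\tilde B'$. By (D1) there is $(k,l)\in R$ with
\begin{equation}\label{forks}
\tilde N\not\ind_{\tilde B\tilde B'}N_{kl}.
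\end{equation}
Suppose $l\ne j$. Over $A$, the model $N_{kl}$ is independent from $b_j$, hence from $\tilde b$ by (F2), hence from
$\tilde B'$. By (D1), $N_{kl}\tilde B\ind_A\tilde B'$. Since $\tilde B'$ dominates $\tilde N$ over $\tilde B$,
we get $N_{kl}\ind_{\tilde B}\tilde N$. This contradicts \eqref{forks}. So $l=j$, and symmetrically $k=i$.
\end{proof}

A {\it tower} is a finite or infinite sequence of small a-models $A_0\subseteq A_1\subseteq\cdots$, with elements
$a_n\in A_n$ for $n\ge1$, such that $a_n$ is regular over $A_{n-1}$ and dominates every $A_m$ over $A_{n-1}$.
A decomposable theory is {\it shallow} if it has no infinite tower. This is a form of Shelah's notion
\cite[Chapter X]{Sh90}; only the definition just given will be used.

\begin{Prop}\label{deep}
If $T$ is decomposable but not shallow, then $G$ interprets $\II$.
\end{Prop}

\begin{proof}
Copy an infinite tower along the tree $\vk^{<\omega}$. We get models $A_\nu$ and elements $a_\nu$, with $A_\nu$
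independent, over the model at its predecessor, from the union of all $A_\eta$ with $\eta$ not extending $\nu$. Place them thinly,
and let $A$ be the model at the root. For a subtree $J$, the set $E_J=\dcl(\bigcup_{\nu\in J}A_\nu)$ is an a-model, by (D2), (F1) and
induction. By Lemma \ref{index}, the points of the elements $a_{\langle i\rangle}$ form an interpretable copy of $\vk$.

Let $r:\vk\to\vk$ be arbitrary; we shall define its kernel. Choose a well-founded subtree $J$ in which the node $\langle i\rangle$ has
rank $r(i)$, and every node $\nu$ other than the root has $\vk$ immediate successors of each rank below $\rk\nu$.
Take $\s$ for $E_J$ as in Lemma \ref{shift}. We claim that $r(i)=r(j)$ if and only if some $g\in G_A$
commuting with $\s$ takes the point of $a_{\langle i\rangle}$ to that of $a_{\langle j\rangle}$.

If $r(i)=r(j)$, an automorphism of $J$ exchanges the two nodes. It induces an automorphism of $E_J$, which extends to the required $g$.

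Conversely, any such $g$ preserves $E_J$. Call a small subtree $J_0\subseteq J$ {\it good} if $gE_{J_0}=E_{J_0}$. The root alone is good, and every
small subtree lies in a good one. For a good $J_0$ and a minimal node $\nu$ of $J\setminus J_0$, let $Z_\nu(J_0)$ be the closed set generated by
$E_{J_0}$ and all $A_\eta$ with $\eta\in J$ extending $\nu$. These sets are independent cones over $E_{J_0}$, dominated by the
$a_\nu$, and they generate $E_J$. By Lemma \ref{cone}, applied to $g$ and $g\inv$, they are permuted by $g$.

We show by induction on $\rk\nu$, for all good $J_0$ at once, that
$$
gZ_\nu(J_0)=Z_{\nu'}(J_0)\quad\text{implies}\quad\rk\nu\le\rk\nu'.
$$
Take a good $J_1\supseteq J_0\cup\{\nu,\nu'\}$, and let $\beta<\rk\nu$. Some immediate successor $\eta$ of $\nu$ has rank $\beta$ and lies outside $J_1$.
Let $gZ_\eta(J_1)=Z_{\eta'}(J_1)$. The element $ga_\eta$ lies in $Z_{\nu'}(J_0)\cap Z_{\eta'}(J_1)$ but not in $E_{J_1}$.
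So these two sets are not independent over $E_{J_1}$, which forces $\eta'$ to extend $\nu'$ properly. By induction,
$\beta\le\rk\eta'<\rk\nu'$, as required.

Taking for $J_0$ the root, we get $r(i)\le r(j)$. By symmetry $r(i)=r(j)$.
\end{proof}

Propositions \ref{nontrivial}, \ref{D1}, \ref{D2} and \ref{deep} prove part (i) of the Theorem.

\section{Conjugacy classes in the decomposable shallow case}

\begin{Lem}\label{split}
Let $T$ be decomposable and let $B\subseteq Z$ be a-models. The maximal cones over $B$ inside $Z$ are a-models,
are independent over $B$, and together with $B$ have definable closure $Z$.
\end{Lem}

\begin{proof}
For $z\in Z$ regular over $B$, let $Z(z)$ be the set of elements of $Z$ dominated by $z$ over $B$. It is a cone by (D1).
It is an a-model, because it contains an a-prime model over itself by (F1). Regular elements that fork with each other dominate each
other, by (F2). So any two sets $Z(z)$ are equal or independent, and they are precisely the maximal cones. By (D1) they form an independent family.
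If $e\in Z$, then (F3) and (D2) give $B[e]=\dcl(B\cup B[z_1]\cup\dots\cup B[z_n])$, and $B[z_i]\subseteq Z(z_i)$.
\end{proof}

The next proof is an equivariant version of the counting argument in the main gap.

\begin{Th}\label{count}
Let $T$ be decomposable and shallow, $\vk=\aleph_\alpha$, $\rho=|\alpha|+2^\lambda$ and $\delta=(2^\lambda)^+$.
Then $G$ has at most $\beth_\delta(\rho)$ conjugacy classes of finite tuples.
\end{Th}

\begin{proof}
There are at most $2^\lambda$ types of finite towers of enumerated models. Under extension they form a well-founded tree. So every finite tower has
a rank $<\delta$, which drops when the tower is extended.

A {\it configuration} consists of a finite tower ending in a model $B$, an a-model $Z\supseteq B$ of size $\le\vk$ which is dominated by each $a_n$ over
$A_{n-1}$, and an action of a countable group $\Gamma$ on $Z$ preserving $B$. We show by induction on $\gamma$ that,
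up to isomorphism, at most $\beth_{\gamma+1}(\rho)$ configurations have a tower of rank $\gamma$.

The group $\Gamma$ permutes the maximal cones over $B$ in $Z$. In each orbit choose a cone $Z(z_i)$, with stabilizer $\Gamma_i$. Choose also a small
$\Gamma_i$-invariant a-model $B_i$ with $Bz_i\subseteq B_i\subseteq Z(z_i)$. Appending $B_i$ and $z_i$ to the tower gives a configuration of smaller rank.
By induction there are at most $\beth_\gamma(\rho)$ possibilities for the subgroup $\Gamma_i$ together with this
configuration, taken up to $\Gamma_i$-equivariant isomorphism over $B$. For each possibility record the number of orbits in which it occurs.

This record, the tower and the action on $B$ determine the configuration. Indeed, isomorphisms between the chosen cones of two configurations
can be transported by $\Gamma$ to all the cones. Their union is elementary, by independence over $B$. By Lemma \ref{split} it extends uniquely to $Z$, and the extension is equivariant.
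There are at most $\rho$ cardinals $\le\vk$. So the number of configurations is at most
$2^\lambda\cdot\rho^{\beth_\gamma(\rho)}=\beth_{\gamma+1}(\rho)$.

A finite tuple in $G$ is an action of a free group on $M$. With any small invariant a-model, regarded as a tower with one term, it is a configuration.
\end{proof}

Suppose that a rigid structure is interpreted in $G$ with parameters $\bar q$. Conjugation by an element centralizing $\bar q$ induces an
automorphism of this structure, and so acts on it trivially. Hence the element represented by a tuple $\bar g$ depends only on the conjugacy class of
$(\bar q,\bar g)$. Part (ii) of the Theorem now follows from Theorem \ref{count}.

\begin{cor}[GCH]
For a superstable theory $T$ with infinite models, the automorphism group of the saturated model of cardinality $\vk$ interprets $\II$ with parameters for all sufficiently large
$\vk$ if and only if $T$ is not both decomposable and shallow.
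\end{cor}

\begin{proof}
Once a well-ordering is named, $\II$ is a rigid structure of size $2^\vk$. If $\alpha>\delta$ is a successor cardinal, then GCH gives
$\beth_\delta(\alpha)<\aleph_\alpha$. So in case (ii) there is no interpretation for $\vk=\aleph_\alpha$.
\end{proof}

\section{Elimination of parameters for algebraically closed fields}

Let now $M=K$ be an algebraically closed field of uncountable cardinality $\vk$. Here $\lambda=\aleph_0$, and a subset is thin if and only if $K$ has
transcendence degree $\vk$ over it. Let $A=\acl(\varnothing)$. The points of the generic type over $A$ are the subfields $[x]=\acl(x)$ with
$x\notin A$. These are small models. So by Proposition \ref{setwise}, the group $G$ interprets its action on the set $P$ of all points.

An automorphism which preserves every $[x]$ is an integer power of the Frobenius, and is the identity in characteristic zero
\cite{La92,BHM}. In particular it is central. Conversely, a central element preserves $[x]$, which is the fixed set of $G_{[x]}$.
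Thus $\bar G=G/Z(G)$ acts faithfully on $P$.

\begin{Lem}\label{theta}
There is a formula $\theta$, independent of $K$, whose instances in $G$ include all binary relations on $\bar G$ of cardinality at most $\vk$.
\end{Lem}

\begin{proof}
The formulae of Sections 1 and 2 do not depend on $K$. By Proposition \ref{nontrivial} there is a thin algebraically independent family
$(a_\xi)_{\xi<\vk}$ such that the relations of any given arity on $\{[a_\xi]:\xi<\vk\}$ are uniformly definable.

Enumerate $P$ as $\{[y_\xi]:\xi<\vk\}$. Recursively choose $b_\xi,c_\xi,d_\xi$ algebraically independent over the earlier choices and all
$y_\eta$ with $\eta\le\xi$. Each of the families
$$
(b_\xi),\quad(b_\xi+y_\xi),\quad(c_\xi),\quad(c_\xi+y_\xi)
$$
is algebraically independent, and the $d_\xi$ show that it is thin. So they are the images of $(a_\xi)$ under some $g_1,\dots,g_4\in G$.
Let $L\subseteq P^3$ be the orbit of $([b],[b+y],[y])$, for independent $b,y$. Then $[y_\xi]$ is the only point $z$ such that
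$(g_1[a_\xi],g_2[a_\xi],z)$ and $(g_3[a_\xi],g_4[a_\xi],z)$ lie in $L$, because
$\acl(b_\xi,y_\xi)\cap\acl(c_\xi,y_\xi)=[y_\xi]$. So the map $[a_\xi]\mapsto[y_\xi]$ is definable, and all ternary relations on $P$ are uniformly definable.

A family $(g_x)_{x\in P}$ in $\bar G$ is recovered definably from the relation $\{(x,y,g_xy):x,y\in P\}$. Two such families list any non-empty binary relation of size $\le\vk$.
\end{proof}

\begin{Th}\label{fields}
There is a recursive map $\chi\mapsto\chi^*$, from second-order sentences of the empty language to first-order sentences of the language of groups, such that for every
uncountable algebraically closed field $K$
$$
|K|\models\chi\iff\aut K\models\chi^*.
$$
\end{Th}

\begin{proof}
By Lemma \ref{theta}, it remains to recognize some subsets of $\bar G$ of size exactly $\vk$. We adapt an argument of McKenzie \cite{McK}.
Call $U\subseteq\bar G$ {\it discrete} if for every $u\in U$ some $v\in\bar G$ commutes with all members of $U$ except $u$.

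A discrete set has size $\le\vk$. Given $u$, choose such a $v$ and a point $x$ with $uvx\ne vux$. The quadruple $(x,vx,ux,uvx)$ determines $u$,
since an element agreeing with $u$ at $x$ and $vx$ does not commute with $v$.

There is a discrete set of size $\vk$. By categoricity, $K$ is the reduct of the Skolem hull of an indiscernible sequence indexed by the lexicographic product
$\vk\times\Q$. This sequence is algebraically independent, so the automorphism group of the ordering embeds in $\bar G$. Choose non-commuting
$u_\xi,v_\xi$ supported on $\{\xi\}\times\Q$. The $u_\xi$ form a discrete set.

Consider the discrete sets that are domains of instances of $\theta$. Call one of them {\it maximal} if each of them is injected into it by an instance of $\theta$.
This is a first-order condition without parameters. By the above, maximal sets exist and have size $\vk$, and every binary relation on such a set is an instance of $\theta$.
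On infinite sets we may assume that all relation variables of $\chi$ are binary. Let $\chi^*$ say that $\chi$ holds on some maximal set $U$ when these
variables range over the instances of $\theta$ contained in $U^2$.
\end{proof}

\begin{cor}
Let $K_1,K_2$ be uncountable algebraically closed fields of the same characteristic. Then $\aut{K_1}\equiv\aut{K_2}$ if and only if
$\Theo_2(|K_1|)=\Theo_2(|K_2|)$. There is a first-order sentence which holds in $\aut\C$ if and only if $2^{\aleph_0}=\aleph_1$.
\end{cor}

\begin{proof}
One implication follows from Theorem \ref{fields}. For the other, second-order logic on an uncountable set can quantify over the algebraically closed field structures
of a given characteristic, which are all isomorphic, and over their automorphisms. For the last statement take $\chi^*$, where $\chi$ says that the universe has cardinality $\aleph_1$.
\end{proof}

\end{document}
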